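\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\aug}{aug}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Legendrian non-squeezing for all integral Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
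\maketitle

\begin{abstract}
Let $L\subset\C^n$ be any closed embedded Lagrangian whose periods are divisible by a positive integer $A$. We show that no Legendrian isotopy places its lift to $S^1\times\C^n$ over a set of displacement energy less than $A$. In particular the lift does not fit in the pre-quantized cylinder of capacity $A$, which was known in dimension three (Dimitroglou Rizell--Sullivan) and for three families of examples (Kilgore). If $L$ is a torus, the lift does not even fit over the union of the $n$ coordinate cylinders. This gives sharp obstructions for balls, ellipsoids and other toric domains. The proofs use sheaves on an auxiliary Legendrian link of one dimension higher.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed Lagrangian in $\C^n$ cannot be made small by a Hamiltonian isotopy. If the disks it bounds have areas in $A\Z$, then its displacement energy is at least $A$ by a theorem of Chekanov \cite{Chekanov}. If it is also a torus, then any ball containing it has capacity at least $nA$, by Cieliebak--Mohnke \cite{CM}. Contact manifolds have no local scale, but Eliashberg--Kim--Polterovich \cite{EKP} found that in a pre-quantization the length of the fiber provides a global one. We show that, at this scale, both Lagrangian bounds survive arbitrary Legendrian isotopies.

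Write $S^1=\R/\Z$ and $\widehat{\C^n}=(S^1\times\C^n,\ker(dt+\lambda))$, where $\lambda$ is a primitive of the standard symplectic form. Let $\varpi$ be the projection to $\C^n$, and put $\widehat U=\varpi^{-1}(U)$. For a positive integer $A$, call a closed embedded Lagrangian $L\subset\C^n$ \emph{$A$-integral} if the periods of $\lambda|_L$ lie in $A\Z$. It then has a Legendrian \emph{lift} $\Lambda$, which $\varpi$ maps diffeomorphically onto $L$. We ask for which $U$ there is a Legendrian isotopy of $\Lambda$ into $\widehat U$. The projection may acquire double points during such an isotopy, so the Lagrangian theorems do not apply.

For $n=1$ this was studied by Dimitroglou Rizell--Sullivan \cite{DRS}. In higher dimensions, Kilgore \cite[Theorem 1.1]{Kilgore} excluded the cylinder $Z(A)=\{\pi|z_1|^2<A\}$ for the following $A$-integral Lagrangians: monotone twist tori and $T^2_{cl}(A,A)$; the Maslov-2 resolution of the Whitney sphere; and the tori $T^n_{cl}(A,A_2,\dots,A_n)$ with each $A_i$ a proper multiple of $A$. Here $T^n_{cl}$ is the product of circles enclosing the given areas. His proof counts microsheaves on explicit fronts. Our first theorem needs no assumption on the topology, Maslov class or construction of $L$. Let $e$ denote Hofer's displacement energy.

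\begin{theorem}\label{thm:energy}
Let $L\subset\C^n$ be any $A$-integral Lagrangian, and let $\Lambda'$ be Legendrian isotopic to a lift of $L$. Then
\[ e(\varpi(\Lambda'))\ge A. \]
In particular, no lift of $L$ admits a Legendrian isotopy into $\widehat Z(A)$.
\end{theorem}

For tori we can exclude a much larger domain, the union of cylinders
\[ N(A)=\{z\in\C^n:\ \min_i\pi|z_i|^2<A\}. \]

\begin{theorem}\label{thm:tori}
Let $L\subset\C^n$ be any $A$-integral Lagrangian torus. Then no lift of $L$ admits a Legendrian isotopy into $\widehat N(A)$.
\end{theorem}

The domain $N(A)$ contains the ball $\{\pi|z|^2<nA\}$, and every ellipsoid $\{\sum\pi|z_i|^2/a_i<1\}$ with $\sum A/a_i\ge1$. To our knowledge these cases are new even for $T^2_{cl}(1,1)$. For the monotone Clifford torus we obtain a complete answer for a large class of toric targets.

\begin{corollary}\label{cor:toric}
Let $\Omega\subset\R^n_{\ge0}$ be stable under decreasing coordinates, and let $X_\Omega$ be its preimage under $z\mapsto(\pi|z_i|^2)_i$. A lift of $T^n_{cl}(A,\dots,A)$ admits a Legendrian isotopy into $\widehat{X_\Omega}$ if and only if $(A,\dots,A)\in\Omega$.
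\end{corollary}

Indeed, either $X_\Omega$ already contains the torus, or $X_\Omega\subset N(A)$.

\begin{remark}
The monotone Clifford torus shows that the constant $A$ cannot be increased in either theorem. Theorem \ref{thm:tori} fails for general $L$ when $n\ge3$. To see this, take an embedded loop $\gamma$ of area $A$ in an open half of the disk $\{\pi|z|^2<3A\}$; the Lagrangian $\gamma\cdot S^{n-1}$ is $A$-integral and lies in $N(A)$. We do not prove that $A$ in Theorem \ref{thm:energy} can be replaced by the least area of a holomorphic disk. For example, the theorem gives only the bound $1$ for $T^2_{cl}(2,3)$.
\end{remark}

The Hamiltonian analogue of Theorem \ref{thm:tori} is due to \cite{CM} for balls. For convex and concave toric domains it was proved recently by Faisal--Li \cite{FL}, after work of Pereira \cite{Pereira}. Their arguments use holomorphic curves with boundary on an embedded Lagrangian.

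A lift $\Lambda$ need not be the microsupport of any compactly supported sheaf. Following Guillermou \cite{Guillermou} and Asano--Ike \cite{AIrat}, one can instead quantize the union of $\Lambda$ and its Reeb translate by $r$, as a family in $r\in(0,1)$. (Here $A=1$.) This family does not follow a Legendrian isotopy, because the two copies collide as soon as a short Reeb chord appears. Our main observation is that one should let $r$ be a function on an auxiliary circle, \emph{both of whose critical values are nearly integers}. The two copies then form a Legendrian link of one dimension higher, which can only collide with itself along a chord of nearly integer length. A chord of integer length is a closed Reeb orbit, so these collisions can be avoided along an entire isotopy.

We thus get a sheaf $G$ which follows the isotopy, and a number $c$ just below $1$ for which the continuation map from $G$ to its translate $T_cG$ is an invariant. This map vanishes when the Legendrian lies over a set of small displacement energy. Over $N(1)$, a twisted form of its $p$-th tensor power is highly divisible in $\Z/p$-equivariant cohomology. Neither can happen for the lifts in the respective theorems.

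Several other ingredients are borrowed. The special role of integer actions goes back to \cite{EKP} and Sandon \cite{Sandon}. The energy estimate is that of Tamarkin \cite{Tamarkin} and Asano--Ike \cite{AIdist}. The use of cyclic powers and quantized rotations is due to Chiu \cite{Chiu}, and measuring size by divisibility of a fundamental class follows Zhang \cite{Zhang}; see also \cite{LZ} for toric domains.

\subsection{Outline of the paper}
Section \ref{sec:geom} constructs the auxiliary link, and Section \ref{sec:sheaves} states the results on sheaves that we use. The two invariants are defined in Section \ref{sec:inv} and evaluated on small Legendrians in Section \ref{sec:small}. In Section \ref{sec:main} we evaluate them on lifts and deduce the theorems. Theorem \ref{thm:energy} uses none of the equivariant material.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Pre-quantizations}
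For a manifold $M$ we give $\widehat{T^*M}=S^1\times T^*M$ the contact form $\alpha=dt+\xi\,dx$. Its Reeb flow $T_b$ is translation in $t$. We identify $\widehat{T^*M}$ with the part $\{\tau>0\}$ of the cosphere bundle of $M\times S^1$, where $\tau$ is dual to $t$. A change of the primitive $\lambda$ is absorbed by a map $t\mapsto t+f(z)$, which commutes with $\varpi$. So we may take $\widehat{\C^n}=\widehat{T^*X}$, with $X=\R^n$ and $z=x+\sqrt{-1}\,\xi$.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorems \ref{thm:energy} and \ref{thm:tori} when $A=1$ and the lift $\Lambda$ is connected and real analytic.
\end{lemma}
\begin{proof}
Pass to a component. The degree of $t$ on any loop in $\Lambda$ lies in $A\Z$, so $\Lambda$ and its isotopy lift to $(\R/A\Z)\times\C^n$. The contactomorphism $(t,z)\mapsto(t/A,z/\sqrt A)$ then reduces us to $A=1$. A closed Legendrian can be $C^\infty$-approximated by real analytic ones \cite[Corollary 6.25]{CE}. A close approximation is Legendrian isotopic to $\Lambda$ and is still embedded by $\varpi$.
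\end{proof}

Since $\varpi$ is injective on a lift $\Lambda$, we have
\begin{equation}\label{eq:nochords}
\Lambda\cap T_b\Lambda\ne\emptyset\iff b\in\Z.
\end{equation}

\subsection{The suspended double}
Let $Y=\R/\Z$ be a second circle, with cotangent coordinates $(y,\upsilon)$. For $0<\epsilon<1/4$ put
\[ h(y)=\tfrac12-(\tfrac12-\epsilon)\cos2\pi y. \]
Its critical values are $\epsilon$ and $1-\epsilon$. To a closed Legendrian $\Lambda\subset\widehat{T^*X}$ we associate
\[ \Sigma(\Lambda)=\{(q,y,0)\}\cup\{(T_{h(y)}q,\,y,\,-h'(y))\}\subset\widehat{T^*(X\times Y)}, \]
where $q$ ranges over $\Lambda$ and $y$ over $Y$. Each piece is an embedded Legendrian copy of $\Lambda\times Y$. This is an instance of the Legendrian product of \cite{LC}. The image of $\Sigma(\Lambda)$ in $T^*X$ is exactly $\varpi(\Lambda)$.

\begin{lemma}\label{lem:link}
Let $\Lambda_s$, $s\in[0,1]$, be any isotopy of closed Legendrians in $\widehat{T^*X}$. For all sufficiently small $\epsilon$, the $\Sigma_s=\Sigma(\Lambda_s)$ form an isotopy of embedded Legendrians, and
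\[ \Sigma_s\cap T_{1-2\epsilon}\Sigma_s=\emptyset\quad\text{for all }s. \]
\end{lemma}
\begin{proof}
The Reeb field is nowhere tangent to $\Lambda_s$. By compactness there is $\delta>0$ such that $\Lambda_s\cap T_b\Lambda_s=\emptyset$ for all $s$ and all $0<|b|\le\delta$. Take $\epsilon\le\delta/3$.

One piece of $\Sigma_s$ can meet a translate of the other only where $h'=0$, and there $h\equiv\pm\epsilon$ modulo $1$. So the two pieces are disjoint. Also $T_{1-2\epsilon}=T_{-2\epsilon}$. A point of $\Sigma_s\cap T_{1-2\epsilon}\Sigma_s$ would therefore give a point of $\Lambda_s\cap T_b\Lambda_s$ with $b\in\{-\epsilon,-2\epsilon,-3\epsilon\}$.
\end{proof}

When an open parameter interval is needed, we make isotopies constant near their ends and extend them.

\section{Sheaves and microsheaves}\label{sec:sheaves}

For a prime $p$ let $\kk=\F_p[\beta^{\pm1}]$, where $\beta$ has degree $2$ if $p$ is odd and degree $1$ if $p=2$. Sheaves take values in the derived $\infty$-category of $\kk$-modules. As $\kk$ is a graded field, maps of $\kk$-modules which agree on cohomology are homotopic. We write $\Hom$ for mapping complexes and $\Ext^*$ for their cohomology.

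We use the standard estimates for the microsupport $\ms$ of proper direct images, non-characteristic inverse images, tensor products and $\sHom$ \cite[\S5.4]{KS}. They hold with these coefficients; see \cite{RS} and \cite[\S2]{KL}. A sheaf is \emph{microsupported on} a Legendrian if its non-zero microsupport lies in the cone over that Legendrian. We also write $T_b$ for direct image under translation by $b$.

\subsection{Families}
Let $I$ be an open interval with coordinate $s$ and dual coordinate $s^*$. A \emph{family} on $M$ is a sheaf $\cF$ on $M\times I$ such that every non-zero covector in $\ms(\cF)$ has non-zero component in $T^*M$. We write $\ms_s(\cF)$ for the set of these components over $s$, and $\cF_s$ for the slice at $s$.

\begin{theorem}[{\cite[Theorem 3.7, Proposition 3.12]{GKS}}]\label{thm:gks}
Let $\Sigma_s\subset\widehat{T^*M}$, $s\in I$, be an isotopy of closed Legendrians. Its trace is the Legendrian in $\widehat{T^*(M\times I)}$ on which $s^*/\tau$ is minus the value of $\alpha$ on the velocity of the isotopy. For each $s$, restriction is an equivalence from sheaves microsupported on the trace to sheaves microsupported on $\Sigma_s$. If one slice has compact support, the support is proper over $I$.
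\end{theorem}

To obtain this form of the theorem, extend the Legendrian isotopy to an ambient contact isotopy. The next three lemmas are standard (compare \cite{Zhou,Kuo,AIdist}); we include the short proofs.

\begin{lemma}\label{lem:family}
Let $\cF,\cF'$ be families with $\ms_s(\cF)\cap\ms_s(\cF')=\emptyset$ for all $s$, and suppose the support of $\cF$ is proper over $I$. Then the direct image of $\sHom(\cF,\cF')$ on $I$ is constant, and each restriction $\Hom(\cF,\cF')\to\Hom(\cF_s,\cF'_s)$ is an isomorphism.
\end{lemma}
\begin{proof}
The microsupport of $\sHom(\cF,\cF')$ lies in $\ms(\cF')-\ms(\cF)$, which contains no non-zero multiple of $ds$. So the direct image is constant. The inclusion $i$ of a slice is non-characteristic for both $\cF'$ and $\sHom(\cF,\cF')$. The identity $i^!\sHom(\cF,\cF')=\sHom(i^*\cF,i^!\cF')$ therefore becomes $i^*\sHom(\cF,\cF')=\sHom(\cF_s,\cF'_s)$. Conclude by proper base change.
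\end{proof}

\subsection{Continuation maps}
Suppose $\cF$ is a sheaf on $M\times I$ with $s^*\le0$ on $\ms(\cF)$, and let $q$ be the projection to $M$. For $s\le s'$, restriction $q_*(\cF\otimes\kk_{[s,s']})\to\cF_s$ is an isomorphism \cite[Proposition 5.2.3]{KS}. Restricting to the other end gives the \emph{continuation map} $\cF_s\to\cF_{s'}$; see \cite[\S3]{Kuo}. These maps commute with $!$-direct images in $M$, and are equivariant if $\cF$ is.

If $F$ is a sheaf on $M\times S^1$ with $\tau\ge0$ on $\ms(F)$, the continuation maps of $b\mapsto T_bF$ are denoted
\[ \kappa_c=\kappa_c(F):F\to T_cF,\qquad c\ge0. \]

\begin{lemma}\label{lem:factor}
Let $\cF$ be a sheaf on $M\times S^1\times I$, with $[0,1]\subset I$. Suppose $-c\tau\le s^*\le0$ on $\ms(\cF)$ for some $c>0$, and let $f:\cF_0\to\cF_1$ be the continuation map. Then $\kappa_c(\cF_0)=f'\circ f$ and $\kappa_c(\cF_1)=T_cf\circ f'$ for a canonical map $f':\cF_1\to T_c\cF_0$.
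\end{lemma}
\begin{proof}
The covectors of $(s,b)\mapsto T_b\cF_s$ have parameter component $(s^*,-\tau)$. This is non-positive on the vectors $(1,0)$ and $(-1,c)$, whose sum is $(0,c)$. Let $f'$ be the continuation map along $(-1,c)$. Over either triangle with these three vectors as sides, sections restrict isomorphically to the initial vertex. So the continuation maps around each triangle commute.
\end{proof}

\begin{lemma}\label{lem:nojump}
Let $F,F'$ be sheaves on $M\times S^1$. Suppose $F$ has compact support and $\tau>0$ on the non-zero microsupport of $F'$. If $\ms(F)$ and $\ms(T_bF')$ share no non-zero covector for $0<b<c'$, then $\kappa_c$ induces an isomorphism $\Hom(F,F')\to\Hom(F,T_cF')$ for $0\le c<c'$.
\end{lemma}
\begin{proof}
Let $\cF'$ be the family $b\mapsto T_bF'$, and let $E$ be the direct image of $\sHom(q^*F,\cF')$ on the $b$-line. The fiber of $\kappa_c(F')$ is
\[ q_*(\cF'\otimes\kk_{[0,c)})=q_*\sHom(\kk_{(0,c]},\cF'), \]
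by \cite[Proposition 5.4.14]{KS}. So the map in question has fiber $\Hom(\kk_{(0,c]},E)$. This is the fiber of $\Gamma((0,c');E)\to\Gamma((c,c');E)$, and $E$ is constant on $(0,c')$ by Lemma \ref{lem:family}.
\end{proof}

\subsection{Doubling}
Our source of sheaves is Guillermou's doubling construction \cite{Guillermou}, called antimicrolocalization in \cite{NS}.

\begin{theorem}[{\cite[Theorem 4.1]{KL}, \cite[Theorem 4.1]{Jin}}]\label{thm:double}
Let $\Lambda\subset\widehat{T^*X}$ be a closed real analytic Legendrian. Assume that $p=2$ or that $\Lambda$ is a torus. For small $r>0$ there is a fully faithful $\kk$-linear functor from local systems on $\Lambda$ to compactly supported sheaves on $X\times S^1$ microsupported on $\Lambda\cup T_r\Lambda$. It takes local systems of finite rank to $\R$-constructible sheaves.
\end{theorem}

We explain how the cited statements give this. The first gives a fully faithful functor on the category of microsheaves on $\Lambda$. Locally it is the cone of $\kappa_r$ on a local representative. Its values are thus supported near the front, and have the microstalks of the given microsheaf up to shift. They are weakly constructible by \cite[Theorem 8.4.2]{KS}. If the microstalks have finite rank, so do the stalks, as one sees by moving a small ball generically out of the support.

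The second identifies microsheaves on $\Lambda$ with local systems twisted by a map $\Lambda\to U/O\to B\mathrm{Pic}(\F_p)\to B\mathrm{Pic}(\kk)$. The map to $B\mathrm{Pic}(\F_p)$ is determined by the Maslov class and the image of $w_2(\Lambda)$ in $H^2(\Lambda;\F_p^\times)$; see also \cite{Guillermou}. For $p=2$ this group is zero and $\kk[1]\cong\kk$. For a torus $w_2=0$, the Maslov class is even, and $\kk[2]\cong\kk$. In either case the twisting is trivial.

\section{The invariants}\label{sec:inv}

Put $W=X\times Y\times S^1$, of dimension $n+2$. Fix a closed manifold $P$ of parameters; it will be a point or a torus. Given a closed Legendrian $\Sigma\subset\widehat{T^*(X\times Y)}$, a \emph{sheaf on $\Sigma$} will mean a compactly supported sheaf $G$ on $W\times P$, microsupported on the product of $\Sigma$ with the zero section of $T^*P$.

\subsection{Cyclic powers}
Let $p$ be odd, and let $\Z/p$ act on $p$-th powers by cyclic permutation. Equivariance is meant in the Borel sense. Equivariant $\Ext$ groups are modules over $H=H^*(B\Z/p;\kk)$. Let $u\in H$ come from a generator of $H^2(B\Z/p;\F_p)$. It is neither a unit nor a zero divisor. The Euler class $\chi$ of the reduced real regular representation is a non-zero scalar multiple of $u^{(p-1)/2}$.

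Let $Q$ be an oriented $d$-manifold, and $F$ an equivariant sheaf on $Q^p\times M$, where $M$ is any $\Z/p$-manifold. Let $\sigma_Q$ be the shift $(q_j)\mapsto(q_{j-1})$ of $Q^p$ \emph{alone}. It commutes with the group action and fixes the small diagonal $D\subset Q^p$ pointwise. Restriction to $D$, followed by the equivariant Thom class of $D$, gives a natural equivariant map
\[ \eta_Q:F\to F\otimes\kk_D=\sigma_Q^*F\otimes\kk_D\to\sigma_Q^*F[d(p-1)]. \]
Equivalently, $\eta_Q$ is induced by the map of integral kernels on $Q^p\times Q^p$
\begin{equation}\label{eq:eta}
\kk_{\{q'=q\}}\to\kk_{\{q'=q=\sigma_Qq\}}\to\kk_{\{q'=\sigma_Qq\}}[d(p-1)].
\end{equation}
It commutes with inverse images and $!$-direct images in $M$, and with restriction to $U^p$ for open $U\subset Q$. Its stalk at a fixed point is multiplication by $\pm\chi^d$.

Let $G$ be a sheaf on $\Sigma$. Write $\sigma=\sigma_W$ and $\eta=\eta_{S^1}\eta_Y\eta_X$, and define
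\[ \Theta_c(G)=\eta\circ\kappa_c^{\boxtimes p}\in\Ext^*_{\Z/p}\big(G^{\boxtimes p},\sigma^*(T_cG)^{\boxtimes p}\big). \]
The group permutes the factors of $(W\times P)^p$, whereas $\sigma$ leaves $P^p$ alone. This difference is what will detect that $L$ is a torus.

\begin{definition}
A sheaf $G$ on $\Sigma$ is \emph{$c$-torsion} if $\kappa_c(G)=0$. For $p$ odd, it is \emph{$c$-divisible} if $\Theta_c(G)$ is divisible by $u^p$.
\end{definition}

\subsection{Invariance}

\begin{proposition}\label{prop:inv}
Let $\Sigma_s$ be an isotopy of closed Legendrians with $\Sigma_s\cap T_c\Sigma_s=\emptyset$ for all $s$. Let $G_0$ be a sheaf on $\Sigma_0$, and $G_s$ its transport by Theorem \ref{thm:gks}. Then neither the property of being $c$-torsion nor that of being $c$-divisible depends on $s$.
\end{proposition}
\begin{proof}
The families $G_s$ and $T_cG_s$ satisfy the hypotheses of Lemma \ref{lem:family}. The maps $\kappa_c(G_s)$ are the restrictions of a single map of families, so one vanishes if and only if all do.

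The lemma also applies to the families $G_s^{\boxtimes p}$ and $\sigma^*(T_cG_s)^{\boxtimes p}$. Indeed, a common non-zero covector has no component along $P^p$, so it is non-zero in some factor $W$. There it gives a point of $\Sigma_s\cap T_c\Sigma_s$. The restriction isomorphisms are equivariant, so they induce $H$-linear isomorphisms on $\Ext^*_{\Z/p}$. These identify the classes $\Theta_c(G_s)$, which again come from a single map of families.
\end{proof}

\section{Small Legendrians}\label{sec:small}

Throughout this section $G$ is a sheaf on a closed Legendrian $\Sigma$, and $K\subset T^*X=\C^n$ is the image of $\Sigma$.

\begin{theorem}\label{thm:small}
Let $c>0$.
\begin{enumerate}
\item[(i)] If $e(K)<c$, then $G$ is $c$-torsion.
\item[(ii)] If $K\subset N(c)$ and $p$ exceeds a bound depending only on $n$, $K$ and $c$, then $G$ is $c$-divisible.
\end{enumerate}
\end{theorem}

\subsection{Torsion}
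We first note that
\begin{equation}\label{eq:torsion}
\kappa_b(G)=0\quad\text{for large }b.
\end{equation}
To see this, translate $x_1$ by $sR$ and $t$ by $sb/2$. The contact Hamiltonian $R\xi_1+b/2$ takes values in $[0,b]$ on $\Sigma$ if $b$ is large compared with $R$. By Lemma \ref{lem:factor}, $\kappa_b(G)$ factors through the translated sheaf. For large $R$ the support of that sheaf is disjoint from the support of $G$.

\begin{proof}[Proof of Theorem \ref{thm:small}(i)]
Choose a compactly supported Hamiltonian of Hofer norm less than $c$ which displaces $K$. After reparametrizing time and adding a function of time, it takes values in $[0,c]$. Regard it as a contact Hamiltonian on $\widehat{T^*(X\times Y)}$, and let $G'$ be the transport of $G$ along the resulting isotopy of $\Sigma$. By Lemma \ref{lem:factor}, $\kappa_c(G)$ factors through a map $G\to G'$.

The Legendrians of $G$ and $T_bG'$ have disjoint images in $T^*X$ for every $b$. By Lemma \ref{lem:nojump}, $\Hom(G,G')\to\Hom(G,T_bG')$ is an isomorphism for all $b\ge0$. By \eqref{eq:torsion}, applied to $G'$, it is zero for large $b$. Hence $\Hom(G,G')=0$.
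\end{proof}

\subsection{Divisibility}
We now prove Theorem \ref{thm:small}(ii). Choose $0<m<c$ with $\min_i\pi|z_i|^2\le m$ on $K$. Fix $\mu\in(1,2)$ with $\mu m<c$, and let $p$ be any odd prime with
\begin{equation}\label{eq:p}
2(\mu-1)p\ge3n.
\end{equation}
The index $i$ runs over $1,\dots,n$ and $j$ over $\Z/p$.

\subsubsection{Convolution}
Let $a:(S^1)^p\to S^1$ be addition, and put $F=a_*G^{\boxtimes p}$. This is a compactly supported equivariant sheaf on $X^p\times(Y\times P)^p\times S^1$. Its non-zero covectors have $\tau>0$ and lie over $K^p$. By \eqref{eq:torsion}, $\kappa_b(F)$ vanishes non-equivariantly for large $b$. The family $(T_bG)^{\boxtimes p}$ has direct image $T_{pb}F$, so $a_*(\kappa_c^{\boxtimes p})=\kappa_{pc}(F)$ equivariantly.

\begin{lemma}\label{lem:conv}
If $\eta_X\circ\kappa_{pc}(F)$ is divisible by $u^p$, then so is $\Theta_c(G)$.
\end{lemma}
\begin{proof}
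The functor $a^!a_!$ has kernel $\kk_R[p-1]$, where $R=\{(t,t'):a(t)=a(t')\}$. The unit $\mathrm{id}\to a^!a_!$ is the Thom class of the diagonal in $R$. The graph of $\sigma_{S^1}$ lies in $R$ and is transverse there to the diagonal. So the unit followed by restriction to this graph is \eqref{eq:eta}, up to sign. Thus $\eta_{S^1}$ factors as $\mathrm{id}\to a^!a_!\to\sigma_{S^1}^*[p-1]$.

By naturality of the unit, $\eta_{S^1}\circ f$ is the image of $a_!f=a_*f$ under an $H$-linear map, for any equivariant $f$. Apply this to $f=\eta_Y\eta_X\circ\kappa_c^{\boxtimes p}$.
\end{proof}

Let $*$ denote $!$-convolution for the action of $\R$ on $S^1$. We will use that
\begin{equation}\label{eq:unit}
\kk_{[0,\infty)}*F\cong F.
\end{equation}
Indeed, the fiber of $\kappa_b(F)$ is $\kk_{[0,b)}*F$, and $\kk_{(0,\infty)}*\kk_{[0,b)}=0$. So $\kk_{(0,\infty)}*\kappa_b(F)$ is an isomorphism. It is zero for large $b$, whence $\kk_{(0,\infty)}*F=0$.

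\subsubsection{Rotations}
For $|\phi|<\pi/2$ consider the function of three real variables
\[ R_\phi(x',\xi,x)=-x'\xi+\frac{x\xi}{\cos\phi}+\frac{\tan\phi}{2}(x^2+\xi^2). \]
It generates rotation by $\phi$: we have $-\partial_{x'}R_\phi=\xi$, and where $\partial_\xi R_\phi=0$ we have
\[ x=x'\cos\phi-\xi\sin\phi,\qquad\partial_xR_\phi=x'\sin\phi+\xi\cos\phi. \]
Moreover
\begin{equation}\label{eq:monotone}
\partial_\phi R_\phi=\frac12\Big(\frac{x+\xi\sin\phi}{\cos\phi}\Big)^2+\frac12\xi^2.
\end{equation}
This is positive definite in $(x,\xi)$, and equals $(x'^2+\xi^2)/2$ where $\partial_\xi R_\phi=0$.

For $\theta=(\theta_{ij})\in(-2,2)^{np}$ and $x^0,\xi^1,x^1,\dots,\xi^8,x^8\in X^p$, put
\[ S_\theta=\sum_{i,j}\sum_{k=1}^8R_{\pi\theta_{ij}/4}(x^{k-1}_{ij},\xi^k_{ij},x^k_{ij}). \]
This generates rotation of the coordinate $z_{ij}$ by $2\pi\theta_{ij}$. Write $x'=x^0$ and $x=x^8$. Pull $F$ back by the map with components $(x',t+S_\theta)$, and take the $!$-direct image along $x^0,\xi^1,x^1,\dots,\xi^8$. The result $\cF'$ is a sheaf in the variables $x,t,\theta$ and those of $(Y\times P)^p$.

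\begin{lemma}\label{lem:rot}
Every non-zero covector in $\ms(\cF')$ has $\tau>0$, and has $\theta$-component $\tau\sum\pi|z_{ij}|^2\,d\theta_{ij}$ for some $z\in K^p$.
\end{lemma}
\begin{proof}
Integrate one group of variables at a time, in the order listed, using at each stage only the remaining terms of $S_\theta$ which involve it. We claim that each stage is proper on the support. This holds for $x^0$. If it holds up to some stage, the direct image estimate shows that the non-zero covectors of the output have $\tau>0$ and lie over a rotated copy of $K^p$. So the output is locally constant outside a bounded set of the new variable, and $\kappa_b$ is invertible there. But $\kappa_b$ vanishes for large $b$, since all our operations commute with it. The output therefore vanishes there, which proves the claim.

The estimate thus applies at every stage. By \eqref{eq:monotone}, each of the eight rotations contributes $\tau\frac\pi8|z_{ij}|^2\,d\theta_{ij}$.
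\end{proof}

\subsubsection{Taking the minimum}
Let $\Delta=\{\ell\in\R^n:\ell_i>0,\ \sum\ell_i=1\}$. Choose a smooth $g:\R\to[0,\mu]$ with
\[ g(0)=\mu,\qquad g(1)=0,\qquad -c/m\le g'\le0. \]
Pull $\cF'$ back by $\theta_{ij}=g(s)\ell_{ij}$, for $\ell$ near $\overline\Delta{}^p$ in its affine span. Tensor with $\kk_{\Delta^p}$, take the direct image along $\ell$, and shift by $d=8np+(n-1)p$. Call the resulting equivariant sheaf $\cF$. We claim that
\begin{equation}\label{eq:cone}
-pc\,\tau\le s^*\le0\quad\text{on }\ms(\cF).
\end{equation}

The microsupport of $\kk_{\Delta^p}$ consists of the outward conormals $-\sum\nu_{ij}\,d\ell_{ij}$, with $\nu_{ij}\ge0$ and $\nu_{ij}\ell_{ij}=0$. By Lemma \ref{lem:rot}, a non-zero covector of $\cF$ therefore has $\tau>0$ and
\[ s^*=\tau g'(s)\sum_{i,j}\ell_{ij}\,\pi|z_{ij}|^2, \]
where $z\in K^p$, and $\tau g(s)\pi|z_{ij}|^2-\nu_{ij}$ is independent of $i$ for each $j$. If $g(s)=0$ then $g'(s)=0$. If $g(s)>0$, then $\ell_{ij}>0$ only for those $i$ which minimize $|z_{ij}|$, so the sum is at most $pm$. This proves \eqref{eq:cone}.

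By \eqref{eq:unit}, $\cF_s$ is obtained by applying to $F$ the kernel
\[ \mathcal K_s=\rho_!\big((\F_p)_{\{t+S_{g(s)\ell}\ge0\}}\big)[d] \]
on $X^p\times X^p\times\R$. Here $\rho$ forgets $\ell\in\Delta^p$ and the intermediate variables, and kernels act by composition in $x'$ and convolution in $t$. These kernels are defined over $\F_p$, so they are $\Z$-graded. By \eqref{eq:monotone} the closed sets shrink as $s$ grows. The continuation map $\cF_0\to\cF_1$ is induced by the restriction $\mathcal K_0\to\mathcal K_1$.

At $s=1$ the generating function is $\sum_k\xi^k\cdot(x^k-x^{k-1})$. A closed half-space has no compactly supported cohomology, so $\mathcal K_1=(\F_p)_{\{x'=x,\ t\ge0\}}$ and $\cF_1=F$. Put $\mathcal K_\sigma=(\F_p)_{\{x'=\sigma_Xx,\ t\ge0\}}$. By \eqref{eq:cone} and Lemma \ref{lem:factor}, the map $\eta_X\circ\kappa_{pc}(F)$ factors equivariantly through the map induced on $T_{pc}F$ by
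\begin{equation}\label{eq:class}
\mathcal K_0\to\mathcal K_1\to\mathcal K_\sigma[n(p-1)].
\end{equation}
By Lemma \ref{lem:conv}, it remains to show that \eqref{eq:class} is divisible by $u^p$.

\subsubsection{The index count}
Restrict $S_{\mu\ell}$ to $x'=\sigma_Xx$. For each $\ell\in\Delta^p$ this gives a quadratic form $Q_\ell$. It is a direct sum over $i$ of forms
\[ \sum_{k\in\Z/8p}R_{\phi_k}(x^{k-1},\xi^k,x^k),\qquad\phi_k>0,\qquad\sum_k\phi_k=2\pi\mu\sum_j\ell_{ij}. \]
The null space of such a form is the fixed space of the total rotation. It has dimension $2$ if $\sum\phi_k\in2\pi\Z$, and is zero otherwise. When all $\phi_k=0$ there are $8p+1$ non-negative eigenvalues. Along the ray from $0$ to $(\phi_k)$ all eigenvalues increase strictly, by \eqref{eq:monotone}. So the number of non-negative eigenvalues of $Q_\ell$ is
\[ N_\ell=n(8p+1)+2\sum_i\Big\lfloor\mu\sum_j\ell_{ij}\Big\rfloor\ \ge\ 8np-n+2\mu p. \]
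The rank and signature of $Q_\ell$ depend only on the sums $\sum_j\ell_{ij}$.

For fixed $\ell$, the $!$-direct image of $(\F_p)_{\{t+Q_\ell\ge0\}}$ on the $t$-line is $(\F_p)_{[0,\infty)}[-N_\ell]$. This is immediate for the forms $x^2$, $0$ and $-x^2$, and follows in general by convolution. Integrating over $\ell$ as well gives $C\otimes(\F_p)_{[0,\infty)}$ for a bounded complex $C$. The fibers of the map $\ell\mapsto(\sum_j\ell_{ij})_i$ on $\Delta^p$ are open convex sets of dimension $(n-1)(p-1)$, and the family $Q_\ell$ is locally trivial over each. Integrating along them first, we see that $C$ lies in degrees at least
\[ 8np-n+2\mu p+(n-1)(p-1). \]

The graph of $\sigma_X$ has dimension $np$, so adjunction gives $\Hom(\mathcal K_0,\mathcal K_\sigma)=C^\vee[-d-np]$. This complex has cohomology in degrees at most
\[ d_1=\lfloor np+2n-1-2\mu p\rfloor. \]
The cone of $u$ on equivariant cohomology is the cohomology of the circle $S^1/(\Z/p)$ with coefficients in this complex, by the Gysin sequence. It vanishes above degree $d_1+1$. So every equivariant class of degree at least $d_1+2$ is divisible by $u$. By \eqref{eq:p}, the class \eqref{eq:class} has degree $n(p-1)\ge d_1+2p$. It is therefore divisible by $u^p$, which proves Theorem \ref{thm:small}(ii). \qed

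\section{Legendrian non-squeezing}\label{sec:main}

Assume the reductions of Lemma \ref{lem:reduce}. Let $\Lambda_s$ be a Legendrian isotopy starting at the lift $\Lambda$ of $L$. Take $\epsilon$ as in Lemma \ref{lem:link} and put $c=1-2\epsilon$. We may take $c$ as close to $1$ as we like.

\subsection{Sheaves on the lift}
Assume $p=2$ or $L$ is a torus, and let $\cL$ be a local system on $L\cong\Lambda$. By \eqref{eq:nochords}, the links $\Lambda\cup T_r\Lambda$ for $r\in(0,1)$ form a Legendrian isotopy. Theorems \ref{thm:double} and \ref{thm:gks} give a sheaf $\cF(\cL)$ on $X\times(0,1)\times S^1$, microsupported on the trace
\[ \{(q,r,0)\}\cup\{(T_rq,r,-1)\},\qquad q\in\Lambda, \]
where the last coordinate is $r^*/\tau$. Its inverse image $G(\cL)=h^*\cF(\cL)$ is a compactly supported sheaf on $W$, microsupported on $\Sigma(\Lambda)$.

Let $W^\circ\subset W$ be the open set $\{0<y<1/2\}$. The map $h$ identifies it with $X\times J\times S^1$, where $J=(\epsilon,1-\epsilon)$. Write $G^\circ(\cL)$ for the restriction of $G(\cL)$ to $W^\circ$. The next statement is a variant of the main computation of \cite{AIrat}.

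\begin{proposition}\label{prop:lift}
The functor $G^\circ$ is fully faithful, and $\kappa_c$ induces isomorphisms
\[ \Hom(G^\circ(\cL),G^\circ(\cL'))\to\Hom(G^\circ(\cL),T_cG^\circ(\cL')). \]
\end{proposition}
\begin{proof}
Full faithfulness follows from Theorem \ref{thm:double} and from Theorem \ref{thm:gks}, applied over both $(0,1)$ and $J$. For the second claim we apply Lemma \ref{lem:nojump} to $F=\cF(\cL)\otimes\kk_J$ and $F'=\cF(\cL')$, with $c'=1-\epsilon$. Let $0<b<1-\epsilon$.

Over a given $r$, the non-zero covectors of $T_bF'$ lie in $(T_b\Lambda,0)$ or $(T_{b+r}\Lambda,-1)$. The covectors of $F$ with $\tau>0$ lie in
\[
\begin{array}{lll}
(\Lambda,\,0)\ \cup\ (T_r\Lambda,\,-1)&&\text{for }r\in J,\\[2pt]
(\Lambda,\,\le0)\ \cup\ (T_r\Lambda,\,\le-1)&&\text{for }r=\epsilon,\\[2pt]
(\Lambda,\,\ge0)\ \cup\ (T_r\Lambda,\,\ge-1)&&\text{for }r=1-\epsilon.
\end{array}
\]
By \eqref{eq:nochords}, the first piece for $F$ misses the first piece for $T_bF'$, and likewise for the second pieces. Comparing last coordinates leaves two possibilities: $\Lambda$ meets $T_{b+\epsilon}\Lambda$ at $r=\epsilon$, or $T_{1-\epsilon}\Lambda$ meets $T_b\Lambda$ at $r=1-\epsilon$. Each forces $b\equiv1-\epsilon$ modulo $1$, which is excluded.
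\end{proof}

\subsection{Arbitrary Lagrangians}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Suppose $e(\varpi(\Lambda_1))<1$, and choose $\epsilon$ so that $e(\varpi(\Lambda_1))<c$. Take $p=2$, let $P$ be a point, and let $G_0=G(\kk_L)$. By Proposition \ref{prop:lift}, the restriction of $\kappa_c(G_0)$ to $W^\circ$ is the image of a non-zero identity map under an isomorphism. So $G_0$ is not $c$-torsion. By Lemma \ref{lem:link} and Proposition \ref{prop:inv}, neither is its transport to $\Sigma(\Lambda_1)$. This contradicts Theorem \ref{thm:small}(i).

The last assertion of the theorem follows because compact subsets of $Z(A)$ have displacement energy less than $A$.
\end{proof}

\subsection{Tori}
Let $L$ be a torus, and suppose that $\varpi(\Lambda_1)\subset N(1)$. By compactness we may choose $\epsilon$ with $\varpi(\Lambda_1)\subset N(c)$. Fix an odd prime $p$ as in Theorem \ref{thm:small}(ii).

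\subsubsection{A family of local systems}
Identify $L$ with $\R^n/\Z^n$, and take $P=\R^n/\Z^n$ as well. Put $\widetilde T=\R^n/p\Z^n$. Its $p$-torsion subgroup is $\Gamma=\Z^n/p\Z^n$. For $b\in P$, let $\cL_b$ be the direct image of $\kk$ under the covering $\widetilde T\to L$, $v\mapsto b+v$. These form a locally constant family of self-dual local systems of finite rank. As local systems on $P\times P$,
\begin{equation}\label{eq:M}
M(b,b'):=\Hom(\cL_b,\cL_{b'})=C^*\big(\{(v,v')\in\widetilde T^2:\ b+v=b'+v'\text{ in }L\};\kk\big).
\end{equation}

The sheaves $G(\cL_b)$ assemble into a sheaf $G_0$ on $W\times P$, locally constant along $P$. It is a sheaf on $\Sigma(\Lambda)$ in the sense of Section \ref{sec:inv}. By Theorem \ref{thm:small}(ii), Lemma \ref{lem:link} and Proposition \ref{prop:inv}, it is $c$-divisible.

Let $G^\circ$ be its restriction to $W^\circ\times P$. The sheaves $\cF(\cL_b)$ are $\R$-constructible and $\cF(\cL_b)\otimes\kk_J$ has compact support, so the K\"unneth formula holds for the $\Hom$ complexes in Proposition \ref{prop:lift}. That proposition then has two consequences. First, $\kappa_c^{\boxtimes p}$ induces an isomorphism on the equivariant $\Ext$ groups over $(W^\circ\times P)^p$. By naturality of $\eta$ we may cancel it, and so
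\begin{equation}\label{eq:div}
\eta\in u^p\Ext^*_{\Z/p}\big((G^\circ)^{\boxtimes p},\sigma^*(G^\circ)^{\boxtimes p}\big).
\end{equation}
Second, this $\Ext$ group is the equivariant cohomology of $P^p$ with coefficients in $\bigotimes_jM(b_j,b_{j+1})$. By \eqref{eq:M} it equals $H^*_{\Z/p}(E;\kk)$, where
\[ E=\{(b_j,v_j,v'_j)_{j\in\Z/p}:\ b_j+v_j=b_{j+1}+v'_j\text{ in }L\}. \]

Let $\aug:M(0,0)\to\kk$ be the sum of the evaluations at the points $(v,v')=(0,\gamma)$, $\gamma\in\Gamma$. Restriction to $0\in P^p$, followed by $\aug^{\otimes p}$, gives an $H$-linear map
\[ \Phi:H^*_{\Z/p}(E;\kk)\to H. \]

\subsubsection{Two computations}

\begin{lemma}\label{lem:loc}
The image of $\Phi$ lies in $\chi^nH$.
\end{lemma}
\begin{proof}
The map $\Phi$ restricts to the finite set $\{b=0,\ v=0,\ v'\in\Gamma^p\}$ and sums over it. Free orbits contribute transfers from the trivial group, which vanish in characteristic $p$. So $\Phi(\zeta)=\sum_{\gamma\in\Gamma}\zeta|_{o_\gamma}$, where $o_\gamma\in E$ is the fixed point with $b=0$, $v=0$ and all $v'_j=\gamma$.

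Consider the torus
\[ S=\Big\{w\in\widetilde T^p:\ \sum_jw_j=0\Big\}\Big/\,\Gamma, \]
where $\Gamma$ acts by diagonal translation. It maps equivariantly to $E$ by
\[ b_j=w_j\bmod\Z^n,\qquad v_j=0,\qquad v'_j=w_j-w_{j+1}. \]
A fixed point of $S$ has $w_j=w_0-j\gamma$ for some $\gamma\in\Gamma$. Since $p$ is odd, the condition $\sum w_j=0$ then says $pw_0=0$, that is, $w_0\in\Gamma$. So there is exactly one fixed point for each $\gamma$, and it maps to $o_\gamma$.

By translation invariance, the oriented tangent representations at the fixed points all agree. Each is $n$ copies of the reduced regular representation. The localization formula for a $\Z/p$-action with isolated fixed points now gives $\Phi(\zeta)=\pm\chi^n\int_S\zeta$.
\end{proof}

\begin{lemma}\label{lem:value}
$\Phi(\eta)=\pm\chi^{n+2}$.
\end{lemma}
\begin{proof}
The cohomology algebra of $M(0,0)$ is obtained by extension of scalars to $\kk$ from a finite dimensional, non-negatively graded $\F_p$-algebra, whose degree zero part is $\F_p[\Gamma]$. The map $\aug$ kills the positive degrees and is the augmentation on $\F_p[\Gamma]$. As $\Gamma$ is a $p$-group, the kernel of $\aug$ on cohomology is a nilpotent ideal.

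Choose $w\in W^\circ$ at which the stalk $V$ of $G^\circ(\cL_0)$ is non-zero. The algebra $M(0,0)$ acts on $V$, and by nilpotence some non-zero homogeneous class in $V$ is killed by $\ker(\aug)$. Represent this class by $\iota:\kk[k]\to V$, and choose a retraction $\psi$ of $\iota$. The map $f\mapsto\psi f_w\iota$ from $M(0,0)$ to $\kk$ agrees with $\aug$ on cohomology, so the two are homotopic. Their $p$-th tensor powers are then equivariantly homotopic.

Thus $\Phi$ can be computed by taking the stalk at the fixed point $(w,0)^p$ and composing with $\iota^{\otimes p}$ and $\psi^{\otimes p}$. The K\"unneth identification reorders the factors of $\sigma^*(G^\circ)^{\boxtimes p}$ cyclically. Under it, the stalk of $\eta$ is $\pm\chi^{n+2}$ times a cyclic permutation of $V^{\otimes p}$. This permutation is even, so it acts as the identity on $\kk[k]^{\otimes p}$. The lemma follows.
\end{proof}

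\begin{proof}[Proof of Theorem \ref{thm:tori}]
Suppose the isotopy ends in $\widehat N(1)$. By \eqref{eq:div} and Lemmas \ref{lem:loc} and \ref{lem:value}, we have $\chi^{n+2}\in u^p\chi^nH$, and so $\chi^2\in u^pH$. But $\chi^2$ is a non-zero scalar multiple of $u^{p-1}$, and $u$ is neither a unit nor a zero divisor. This is a contradiction.
\end{proof}

\end{document}
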